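\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}

\title[Injective hulls of simple modules and Krull dimension]{Injective hulls of simple modules and the Krull dimension of primitive factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

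\begin{abstract}
Let $A$ be a filtered complex algebra whose associated graded algebra is generated by finitely many elements commuting up to non-zero scalars. We prove that the injective hull of a faithful simple $A$-module is locally Artinian if and only if $A$ has Krull dimension at most one. If $A$ is simple of Krull dimension $n\geq 1$, then every simple $A$-module has a cyclic essential extension of Krull dimension $n-1$. This applies to all primitive factors of enveloping algebras of finite dimensional Lie superalgebras, quantized enveloping algebras and symplectic reflection algebras, and to rings of differential operators on smooth affine varieties.
\end{abstract}
\maketitle

\section{Introduction}

Over a commutative Noetherian ring the injective hull of a simple module is Artinian, by a theorem of Matlis \cite{Mat}. Jategaonkar \cite{Jat} proved Jacobson's conjecture for fully bounded Noetherian rings by showing that they retain a weaker property:
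\begin{center}
$(\diamond)$\quad every finitely generated essential extension of a simple left module is Artinian.
\end{center}
Prime Noetherian rings of Krull dimension one also have $(\diamond)$, though non-prime ones need not \cite{GS}. Otherwise the property has been examined one family at a time; Musson's survey \cite{Mu2} lists many examples on both sides and stresses how poorly they are understood.

The property fails for enveloping algebras of solvable non-nilpotent Lie algebras \cite{Mu1}, for the Weyl algebras $A_n(\CC)$ with $n\geq2$ \cite{St}, and for the generic quantum plane and quantized Weyl algebra \cite{CM}. Hatipo\u{g}lu and Lomp \cite{HL} determined the nilpotent Lie superalgebras whose enveloping algebras have $(\diamond)$. They reduce the question to primitive factors, which are known explicitly in their case, and then apply Stafford's theorem on Weyl algebras. For a commutative affine algebra $R$, the primitive rings $R[\theta;\delta]$ were settled in \cite{CHL,SV} and the rings $R[\theta;\alpha]$ over uncountable fields in \cite{BCM}. The negative results in these papers rest on extensions constructed by hand for particular simple modules.

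We show that a single invariant decides the question for a class of algebras in which no description of primitive factors or simple modules is available. A complex algebra $A$ is \emph{filtered semi-commutative} (see \cite{Mc,BGL,HJS}) if it has an exhaustive filtration $\CC=\cF_0\subseteq\cF_1\subseteq\cdots$ such that $\gr A$ is generated by homogeneous elements $y_1,\dots,y_n$ with
$$y_iy_j=q_{ij}y_jy_i,\qquad q_{ij}\in\CC^\times .$$
This class is closed under factor rings. It contains the enveloping algebras of all finite dimensional Lie superalgebras, rings of differential operators on smooth affine varieties, finite $W$-algebras, symplectic reflection algebras, quantum tori and, by \cite{BGL}, quantized Weyl algebras and quantized enveloping algebras. Our Main Theorem is the following.

\begin{thm}\label{main}
Let $A$ be a filtered semi-commutative algebra and let $S$ be any faithful simple $A$-module. Then the following are equivalent:
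\begin{enumerate}
\item[(a)] $A$ satisfies $(\diamond)$.
\item[(b)] Every finitely generated essential extension of $S$ is Artinian.
\item[(c)] $\Kdim A\leq 1$.
\end{enumerate}
If $A$ is simple and infinite dimensional, then the largest Krull dimension of a cyclic essential extension of $S$ is $\Kdim A-1$.
\end{thm}

Stafford constructed particular non-holonomic simple $A_n(\CC)$-modules with an essential extension of Krull dimension $n-1$. By Theorem \ref{main} every simple $A_n(\CC)$-module has such an extension, the holonomic ones included. For algebras that are not primitive we obtain:

\begin{thm}\label{global}
Let $A$ be a filtered semi-commutative algebra. If $A$ satisfies $(\diamond)$, then every primitive factor of $A$ has Krull dimension at most one. The converse holds provided that
\begin{enumerate}
\item[(AR)] whenever a non-primitive prime $P$ lies in a primitive ideal $P'$, the ideal $P'/P$ contains a non-zero ideal of $A/P$ with the left Artin--Rees property.
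\end{enumerate}
\end{thm}

Condition (AR) holds if each such $P'/P$ contains a non-zero normal element, as it does for enveloping algebras of solvable or reductive Lie algebras. We do not know whether it can be omitted. Along the way we answer, for filtered semi-commutative algebras, Musson's question whether an algebra that is minimal for failing $(\diamond)$ must be prime (Proposition \ref{extremal}).

After some preliminaries, the proof of the Main Theorem takes four steps. First we introduce \emph{separating systems}, which give families of power series over a module with zero common annihilator, and show that they can be lifted from a suitable degeneration of a simple module. Secondly, repeated degeneration to modules over quantum tori produces a separating system for a localization of $S$. Thirdly, we use it to exhibit the Goldie quotient ring $Q$ of $A$, with a transcendental scalar acting as right multiplication by a generic element, as a subquotient of an injective hull. The fourth step turns this into a bound on the Krull dimension of the finitely generated submodules of $Q/A$. Theorem \ref{global} is proved in Section \ref{secAR}. The final section contains examples, among them a negative answer to the question in \cite[\S5]{HL} whether $(\diamond)$ passes to polynomial rings.

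\section{Filtered semi-commutative algebras}

Modules, primitivity and Krull dimension are taken on the left unless stated otherwise. We use standard facts on Noetherian rings from \cite{GW,MR}. For a complex vector space $Y$ and a field $F\supseteq\CC$ put $Y_F=Y\otimes_\CC F$.

From now on $A$ is filtered semi-commutative and $v_1,\dots,v_n\in A$ are lifts of $y_1,\dots,y_n$. Then $A$ is left and right Noetherian, has finite Krull and Gelfand--Kirillov dimensions, and
\begin{equation}\label{pbw}
A \text{ is spanned by the monomials } v_1^{k_1}\cdots v_n^{k_n}.
\end{equation}
As $A$ has countable dimension, its simple modules have endomorphism ring $\CC$. In particular its Artinian primitive factors are finite dimensional. The first lemma places enveloping algebras of Lie superalgebras and symplectic reflection algebras in our class.

\begin{lem}\label{refilter}
Let $B$ have an exhaustive $\NN$-filtration $(\cF_i)$ such that $\gr B$ is a finite module over a connected graded affine central subalgebra $Z$. Then $B$ is filtered semi-commutative.
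\end{lem}
\begin{proof}
Let $\cF'_{2i}$ be the preimage of $Z_i$ in $\cF_i$, and let $\cF'_{2i+1}=\cF_i$. The associated graded algebra of $\cF'$ is the square-zero extension $Z\oplus(\gr B)/Z$, which is commutative and affine.
\end{proof}

\begin{lem}\label{chi}
If $V$ is a finite dimensional right $A$-module, then $\Ext^1_A(V,A)$ is finite dimensional.
\end{lem}
\begin{proof}
Put $R=\gr A$. A good filtration of $V$ yields one of $\Ext^1_A(V,A)$ whose associated graded space is a subquotient of $\Ext^1_R(\gr V,R)$; see \cite[Chapter III]{LVO}. So it suffices to treat $\Ext^1_R(\CC,R)$. Write $R$ as a factor of a quantum affine space $R'$. Then $\Ext^1_R(\CC,R)$ embeds in $\Ext^1_{R'}(\CC,R)$, which is finite dimensional because Noetherian Artin--Schelter regular algebras satisfy the condition $\chi$ \cite[Theorem 8.1]{AZ}.
\end{proof}

\begin{lem}\label{spec}
Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be indeterminates, let $U$ and $U_i$ be complex vector spaces, and let $\Phi_i\colon U[\lambda]\to U_i[\lambda]$ be a family of $\CC[\lambda]$-linear maps. If their specializations at some point of $\CC^k$ have zero common kernel, then so have their extensions to $U_{\CC(\lambda)}$.
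\end{lem}
\begin{proof}
Move the point to the origin. Given a non-zero element of the common kernel, clear denominators and consider its terms of lowest degree in $\lambda$.
\end{proof}

Let $d\geq0$ be an integer. We call a module \emph{$d$-small} if its finitely generated submodules have Krull dimension at most $d$. Thus $0$-small means locally Artinian. Over a left Noetherian ring the $d$-small modules are closed under submodules, factor modules, sums and extensions. By faithful flatness, a module is $d$-small if it becomes so after a field extension.

\begin{lem}\label{base}
Let $S$ be a simple $A$-module whose injective hull is $d$-small, and let $F$ be a finitely generated field extension of $\CC$. Then every essential extension of the $A_F$-module $S_F^l$ is $d$-small, for all $l\geq1$.
\end{lem}
\begin{proof}
The structure constants of $A$ and $S$ in countable bases lie in a countable field $k\subseteq\CC$. The algebraic closure $\bar F$ has the same transcendence degree over $k$ as $\CC$, so there is a $k$-isomorphism $\CC\to\bar F$. It carries the pair $(A,S)$ to $(A_{\bar F},S_{\bar F})$. Hence the injective hull of $S_{\bar F}^l$ is $d$-small. If $S_F^l\subseteq X$ is essential, then so is $S_{\bar F}^l\subseteq X\otimes_F\bar F$, since over $A_F$ it is a direct sum of essential extensions. Thus $X\otimes_F\bar F$ is $d$-small, and so is $X$.
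\end{proof}

\section{Degenerations of simple modules}

Let $G$ be a module over a complex algebra $B$. Given $g,x_1,\dots,x_r\in B$, where $r\geq0$, and $w=(w_1,\dots,w_l)\in G^l$, write $x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ and set
$$\xi=(1-\tau_1x_1)^{-1}\cdots(1-\tau_rx_r)^{-1}w=\sum_{\alpha\in\NN^r}x^\alpha w\,\tau^\alpha\ \in\ G^l[[\tau_1,\dots,\tau_r]].$$
We call $(g,x,w)$ a \emph{separating system} for $(B,G)$ if the only $a\in B[\tau_1,\dots,\tau_r]$ with $ag^k\xi=0$ for all $k\geq0$ is $a=0$. The model is the Weyl algebra acting on $\CC[x_1,\dots,x_r]$, with $w=1$ and $g=\sum\omega_ix_i\partial_i$ for rationally independent $\omega_i$. If $B$ and $G$ are graded, the system is \emph{homogeneous} if $g$ and all $x_i$ and $w_j$ are.

An arbitrary associated graded module of a simple module is neither simple nor faithful. The next result provides a better degeneration. Its proof adapts Chevalley's construction of valuation rings and the classical proof that maximal ideals of maximal orders are invertible; compare the use of maximal orders in \cite{Ar}. Length of graded modules is measured in the graded category.

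\begin{prop}\label{degen}
Let $B$ be graded by an abelian group $\Gamma$ and let $G$ be a faithful graded-simple $B$-module. Grade $\tilde B=B[h^{\pm1}]$ and $\tilde G=G[h^{\pm1}]$ by $\Gamma\times\ZZ$. Let $\cD\subseteq\cB\subseteq\tilde B$ be graded subalgebras containing $h$, with $\cB[h^{-1}]=\tilde B$. Let $\Lambda\subseteq\tilde G$ be a finitely generated graded $\cB$-submodule such that $\Lambda/h\Lambda$ is non-zero and of finite length over $\cD$.

Then there are a graded algebra $\cB\subseteq\cB'\subseteq\tilde B$, a graded ideal $P\ni h$ of $\cB'$, and a faithful graded-simple $\cB'/P$-module $\bar G$ of finite length over $\cD$, with the following property: if $(\cB'/P,\bar G)$ has a homogeneous separating system, then so has $(B,G)$.
\end{prop}
\begin{proof}
As $\Lambda$ is finitely generated, Zorn's Lemma gives a graded subalgebra $\cB'\supseteq\cB$ of $\tilde B$ maximal subject to $h^{-1}\Lambda\not\subseteq\cB'\Lambda$. We claim:
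\begin{enumerate}
\item[$(*)$] A homogeneous $b\in\tilde B$ that stabilizes a graded $\cB'$-submodule $0\neq M\subsetneq\tilde G$ lies in $\cB'$.
\end{enumerate}
Indeed, $\tilde G$ is graded-simple over $\tilde B$, so $M[h^{-1}]=\tilde G$ and $\Lambda\subseteq h^{-k}M$ for some $k$. The algebra $\cC$ generated by $\cB'$ and $b$ therefore satisfies $\cC\Lambda\neq\tilde G$. If $h^{-1}\Lambda\subseteq\cC\Lambda$, then $\cC\Lambda$ would be a $\tilde B$-submodule, which is impossible. So $\cC=\cB'$.

Put $\Lambda'=\cB'\Lambda$ and $\Lambda_k=\Lambda'\cap h^{-k}\Lambda$. Computing the $\cD$-length of $\Lambda_k/h\Lambda$ through $h\Lambda_k$ and through $\Lambda$ shows that $\Lambda_k/h\Lambda_k$ has the same length as $\Lambda/h\Lambda$. The module $\Lambda'/h\Lambda'$ is an increasing union of images of the $\Lambda_k/h\Lambda_k$, so it has finite length over $\cD$. It is non-zero, and by $(*)$ its annihilator in $\cB'$ is $h\cB'$.

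Hence some product of annihilators of $\cB'$-composition factors of $\Lambda'/h\Lambda'$ lies in $h\cB'$. Choose a shortest such product $P_1\cdots P_k$. Let $P=P_k$ and let $\bar G$ be a composition factor with annihilator $P$. Dividing a homogeneous element of $P_1\cdots P_{k-1}\setminus h\cB'$ by $h$ (the empty product being $\cB'$) gives a homogeneous $b\in\tilde B$ with
$$b\notin\cB',\qquad bP\subseteq\cB'.$$

Lift a homogeneous separating system of $(\cB'/P,\bar G)$ to homogeneous elements $\tilde g=gh^{n_0}$ and $\tilde x_i=x_ih^{n_i}$ of $\cB'$ and $\tilde w_j=w_jh^{m_j}$ of $\Lambda'$. Let $\tilde\xi$ be the corresponding series, and put
$$I=\{a\in\tilde B[\tau]\mid a\tilde g^k\tilde\xi=0\text{ for all }k\},\qquad I_0=I\cap\cB'[\tau].$$
These left ideals are graded if we set $\deg\tau_i=-\deg\tilde x_i$. Passing to $\bar G$ shows that $I_0\subseteq P[\tau]$, whence $bI_0\subseteq I_0$. So the coefficients of the elements of $I_0$ span a graded left ideal $K$ of $\cB'$ with $bK\subseteq K$. If $I\neq0$, then $K\neq0$, and $K\Lambda'\neq0$ because $\tilde G$ is faithful. But $K\Lambda'\subseteq\Lambda'$ is stable under $b$, contradicting $(*)$. Hence $I=0$. The substitution $\tau_i\mapsto h^{n_i}\tau_i$ now shows that $(g,x,w)$ is a separating system for $(B,G)$.
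\end{proof}

\section{Separating systems and quantum tori}

Let $H\subseteq\CC^\times$ be the finitely generated group generated by all the $q_{ij}$. Let $T$ be a quantum torus with generators $x_1^{\pm1},\dots,x_m^{\pm1}$ whose commutation scalars lie in $H$. Grade $T$ by a finitely generated free abelian group $\Gamma$ by assigning degrees to the $x_i$. Inverting the non-zero homogeneous elements gives a graded division ring $D$.

In an algebra containing $T$ the conjugations $\Ad x_i$ commute with each other. We call an element \emph{finite} if it is killed by $p(\Ad x_i)$ for all $i$, for some non-zero polynomial $p$ whose roots lie in $H$. The conjugates of a finite element by monomials span a finite dimensional space. A \emph{toric pair} $(B,G)$ consists of a $\Gamma$-graded algebra and a faithful graded-simple module such that
\begin{enumerate}
\item[(T1)] $B$ contains $D$ as a graded subalgebra;
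\item[(T2)] $G$ is finitely generated over $D$;
\item[(T3)] for each homogeneous $b\in B$ there is a non-zero homogeneous $f\in T$ such that $fb$ is finite.
\end{enumerate}

\begin{lem}\label{fine}
A toric pair in which the degrees of $x_1,\dots,x_m$ are linearly independent has a homogeneous separating system.
\end{lem}
\begin{proof}
Identify $\ZZ^m$ with a subgroup of $\Gamma$. Now $D=T$, every homogeneous element of $B$ is finite, and the support of $G$ is a finite union of cosets of $\ZZ^m$. For $\gamma$ in the support, $G_\gamma$ is a finite dimensional simple $B_0$-module, and $G$ is the unique graded-simple factor of $B\otimes_{B_0}G_\gamma$. Hence for $\beta\in\ZZ^m$ the $B_0$-modules $G_\gamma$ and $G_{\gamma+\beta}$ are isomorphic exactly when $\beta$ lies in the subgroup
$$Z=\{\beta\in\ZZ^m\mid G\text{ is isomorphic to its shift }G(\beta)\}.$$
Renumber the $x_i$ so that the span $\ZZ^r$ of the first $r$ basis vectors meets $Z$ trivially and $\ZZ^r+Z$ has finite index in $\ZZ^m$. Let $\Xi$ be a finite set of representatives of the support modulo $\ZZ^r+Z$, and let $w$ list bases of the $G_\gamma$ for $\gamma\in\Xi$.

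We look for $g\in B_0$ whose spectra on the spaces $G_{\gamma+\alpha}$, $\alpha\in\ZZ^r$, are pairwise disjoint, for each $\gamma\in\Xi$. For $b\in B_0$ let $\rho_{b,\gamma}(\alpha,\alpha')$ be the resultant of the characteristic polynomials of $b$ on $G_{\gamma+\alpha}$ and on $G_{\gamma+\alpha'}$. The action of $b$ on $G_{\gamma+\alpha}$ is similar to that of $(x^\alpha)^{-1}bx^\alpha$ on $G_\gamma$. As $b$ is finite, $\rho_{b,\gamma}$ belongs to the algebra of functions on $\ZZ^r\times\ZZ^r$ generated by the $\alpha_i$, $\alpha_i'$, $\lambda^{\alpha_i}$ and $\lambda^{\alpha'_i}$ with $\lambda\in H$. This algebra is finitely generated, hence Noetherian. So there is a finite dimensional subspace $U\subseteq B_0$ such that, for each $\gamma\in\Xi$, the $\rho_{b,\gamma}$ with $b\in U$ generate the same ideal as those with $b\in B_0$.

If $\alpha\neq\alpha'$, then some $b\in B_0$ acts as $0$ on $G_{\gamma+\alpha}$ and as $1$ on $G_{\gamma+\alpha'}$. Therefore $b\mapsto\rho_{b,\gamma}(\alpha,\alpha')$ is a non-zero polynomial function on $U$. Countably many hypersurfaces do not cover $U$, so $g$ exists.

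Suppose that $a=\sum a_\beta\tau^\beta$ kills all $g^k\xi$. Then
$$\sum_{\alpha+\beta=\kappa}a_\beta\, p(g)\,x^\alpha w_j=0$$
for all $\kappa\in\NN^r$, all $j$ and all polynomials $p$. By the choice of $g$, a suitable $p$ isolates any one term. Thus each homogeneous component $b$ of each $a_\beta$ kills $G_{\gamma+\alpha}$ for all $\gamma\in\Xi$ and $\alpha\in\NN^r$. The elements $(x^\alpha)^{-1}bx^\alpha$ with $\alpha\in\NN^r$ span a finite dimensional space, which is stable under the automorphisms $\Ad x_i^{-1}$ for $i\leq r$, and hence under their inverses. So $b$ kills $G_{\gamma+\alpha}$ for all $\alpha\in\ZZ^r$, and then for all $\alpha\in\ZZ^r+Z$ by the definition of $Z$. Hence $bG=0$ and $b=0$.
\end{proof}

\begin{lem}\label{toric}
Every toric pair has a homogeneous separating system.
\end{lem}
\begin{proof}
We use induction on the rank of the kernel of the degree map $\ZZ^m\to\Gamma$. Rank zero is Lemma \ref{fine}. Otherwise choose $j$ such that the $j$th coordinate does not vanish on the kernel. Let $\nu$ be the degree in $x_j$, extended to fractions, and let $D_{\leq k}$ be the span of the homogeneous $f\in D$ with $\nu(f)\leq k$. Choose a homogeneous $D$-basis $u_1,\dots,u_e$ of $G$ and put
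$$\cD=\bigoplus_{k\in\ZZ}D_{\leq k}h^k,\qquad \Lambda=\bigoplus_i\cD u_i,\qquad \cB=\{b\in\tilde B\mid b\Lambda\subseteq\Lambda\}.$$
Since $\cD/h\cD$ is a graded division ring, $\Lambda/h\Lambda$ has length $e$ over $\cD$.

We check that $\cB[h^{-1}]=\tilde B$. By (T3) it suffices to show that each finite homogeneous $b$ lies in $\cB[h^{-1}]$. Choose a basis of the span of the conjugates of $b$ in which all $\Ad x_i$ are triangular, and write it as a column $\mathbf b$. Then $\mathbf bx^\alpha=x^\alpha M_\alpha\mathbf b$ with invertible triangular scalar matrices $M_\alpha$. For a non-zero homogeneous $f=\sum f_\alpha x^\alpha\in T$ we get
$$\mathbf bf=\phi(f)\mathbf b,\qquad\text{where }\phi(f)=\sum f_\alpha x^\alpha M_\alpha .$$
The entries of the triangular matrix $\phi(f)$ are homogeneous and have $\nu\leq\nu(f)$, with equality on the diagonal. So $\phi(f)^{-1}$ has entries in $D_{\leq-\nu(f)}$, and $\mathbf bf^{-1}=\phi(f)^{-1}\mathbf b$. It follows that $bD_{\leq k}\subseteq\sum_sD_{\leq k}\mathbf b_s$ for every $k$. Hence $b\Lambda\subseteq\sum_{s,i}\cD\,\mathbf b_su_i\subseteq h^{-N}\Lambda$ for some $N$, as required.

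Let $(\cB'/P,\bar G)$ be given by Proposition \ref{degen}. Map $T$ to $\cB'/P$ by $x_j\mapsto x_jh$ and $x_i\mapsto x_i$ for $i\neq j$. Non-zero elements of $T$ that are homogeneous for the resulting $\Gamma\times\ZZ$-grading are sent to images of units of $\cD$, and the new graded division ring is $\cD/h\cD$. This gives (T1) and (T2). If $bh^k\in\cB'$ is homogeneous and $fb$ is finite, then $(fh^{\nu(f)})(bh^k)$ is finite, and so is its image modulo $P$. This gives (T3). The kernel of the new degree map has smaller rank, so induction and Proposition \ref{degen} finish the proof.
\end{proof}

\begin{thm}\label{sep}
Let $S$ be a faithful simple $A$-module. There is a left Ore set $\Sigma$ of regular elements of $A$ such that $S$ embeds in $\Sigma^{-1}S$ and $(\Sigma^{-1}A,\Sigma^{-1}S)$ has a separating system.
\end{thm}
\begin{proof}
Fix $0\neq u\in S$. Let $\tilde A=\bigoplus\cF_kh^k$ be the Rees algebra, which is Noetherian, and let $\tilde S=\tilde Au\subseteq S[h]$. Then $\tilde A/h\tilde A=R=\gr A$ and $\tilde S/h\tilde S=R\bar u$. After renumbering, let $y_1,\dots,y_m$ be a maximal set of generators whose ordered monomials, applied to $\bar u$, are linearly independent. They generate a quantum affine space $C\subseteq R$. Let $\cT$ be the Ore set of non-zero homogeneous elements of $C$, and put $D=\cT^{-1}C$.

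The monomials $y^\beta$ in $y_{m+1},\dots,y_n$ span $R$ over $C$, and $y^\beta f=\chi_\beta(f)y^\beta$ for $f\in C$, where $\chi_\beta$ is a graded automorphism of $C$. So $R/Rf$ is $\cT$-torsion for each $f\in\cT$, that is, $\cT$ is left Ore in $R$. By maximality, for each $j>m$ there is a relation $\sum_{k\leq N_j}f_ky_j^k\bar u=0$ with $f_k\in C$ and $f_{N_j}\in\cT$. Multiplying these relations on the left by the $y^\beta$ shows that $\cT^{-1}R\bar u$ is spanned over $D$ by the finitely many $y^\beta\bar u$ with all $\beta_j<N_j$. It is non-zero because $C\bar u\cong C$.

Let $\tilde\Sigma$ be the set of homogeneous elements of $\tilde A$ with image in $\cT$. It is left Ore by the following known argument (see \cite{Li}). Let $s\in\tilde\Sigma$ and let $z\in M=\tilde A/\tilde As$ be homogeneous. The Artin--Rees property of $h\tilde A$ gives $k$ with $h^kM\cap\tilde Az\subseteq h\tilde Az$. The layers of $M/h^kM$ are $\cT$-torsion, so $s'z=haz$ for some $s'\in\tilde\Sigma$ and some $a\in\tilde A$, which we may choose so that $s'-ha$ is homogeneous. Then $s'-ha\in\tilde\Sigma$ kills $z$. Killing homogeneous components in turn shows that $M$ is $\tilde\Sigma$-torsion.

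Setting $h=1$ gives a left Ore set $\Sigma\not\ni0$ in the prime Noetherian ring $A$. The ideal $\{a\mid sa=0\text{ for some }s\in\Sigma\}$ contains no regular element, so it is zero and $\Sigma$ consists of regular elements. Put
$$B=\Sigma^{-1}A,\qquad G=\Sigma^{-1}S,\qquad\cB=\tilde\Sigma^{-1}\tilde A,\qquad\Lambda=\tilde\Sigma^{-1}\tilde S\subseteq G[h^{\pm1}],$$
and let $\cD$ be generated by $h$, $\tilde\Sigma$ and $\tilde\Sigma^{-1}$. Then $\Lambda/h\Lambda=\cT^{-1}R\bar u$ is non-zero and of finite length over $\cD$. In particular $G\neq0$, so $G$ is a faithful simple $B$-module containing $S$. Apply Proposition \ref{degen} with $\Gamma=0$. By Lemma \ref{toric} it is enough to show that $(\cB'/P,\bar G)$ is a toric pair, with $x_i$ the image of $y_i$ for $i\leq m$.

Conditions (T1) and (T2) are clear. For (T3), let $b\in\cB'$ be homogeneous and write $sb=h^{-N}a$ with $s\in\tilde\Sigma$, $a\in\tilde A$ and $N\geq0$. Let $\tilde y_i\in\tilde\Sigma$ lift $y_i$. For fixed $i$ and $\lambda\in H$ consider the commuting $\CC[h]$-linear operators
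$$\delta_\lambda(a')=\tilde y_ia'-\lambda a'\tilde y_i=(\Ad\tilde y_i-\lambda)(a')\,\tilde y_i$$
on $\tilde A$. Each monomial of $R$ is killed by one of them. So every element of $\tilde A$ is sent into $h\tilde A$ by a product of them, and by iteration some product sends $a$ into $h^{N+1}\tilde A$. Hence $p(\Ad\tilde y_i)(sb)\in h\cB\subseteq P$ for a non-zero polynomial $p$ with roots in $H$. Thus the image of $sb$ is finite.
\end{proof}

\section{Resolvents in injective hulls}

In this section and the next, $S$ is a faithful simple $A$-module and $Q$ is the Goldie quotient ring of $A$. Let $(g,x,w)$ be a separating system for $B=\Sigma^{-1}A\subseteq Q$ and $G=\Sigma^{-1}S$, as in Theorem \ref{sep}. Write $g=s^{-1}v_0$ with $s\in\Sigma$ and $v_0\in A$. With new indeterminates put
$$L=\CC(\lambda_0,\dots,\lambda_n,\mu),\qquad c=\lambda_0v_0+\lambda_1v_1+\dots+\lambda_nv_n-\mu s\in A_L .$$
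For an $A$-bimodule $Y$, let a further indeterminate $t$ act on $Y_L$ as right multiplication by $c$, and set
$$Y^c=Y_L\otimes_{L[t]}L(t).$$
This is an exact functor from $A$-bimodules to left $A_{L(t)}$-modules. If $Y$ is one of the rings $A$, $B$, $Q$, then $Y^c=Y_{L(t)}/Y_{L(t)}(t-c)$.

\begin{prop}\label{resolvent}
If the injective hull of $S$ is $d$-small, then $Q^c$ is a $d$-small $A_{L(t)}$-module.
\end{prop}
\begin{proof}
Put $F=\CC(\lambda_0,\dots,\lambda_n,t)$ and $g'=s^{-1}(\sum_i\lambda_iv_i-t)\in B_F$, so that
$$F(\mu)=L(t),\qquad t-c=s(\mu-g').$$
Since $g'$ specializes to $g$, Lemma \ref{spec} shows that no non-zero element of $B_F[\tau_1,\dots,\tau_r]$ kills all $g'^k\xi$.

Write $\tau=(\tau_0,\dots,\tau_r)$ and consider the left Noetherian ring $\cR=B_F[\tau]$. The centrally generated ideal $\sum\tau_i\cR$ has the Artin--Rees property, so $\mathcal U=1+\sum\tau_i\cR$ is a left Ore set \cite[\S4.2]{MR}. Therefore
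$$X=\{z\in G_F^l[[\tau]]\mid uz\in G_F^l[\tau]\text{ for some }u\in\mathcal U\}$$
is an $\cR$-module. It contains $\xi$ and $\eta=(1-\tau_0g')^{-1}\xi=\sum_k\tau_0^kg'^k\xi$. Given $0\neq z\in X$ and $u$ as in the definition, there is $s'\in\Sigma$ with $s'u\in A_F[\tau]$ and $s'uz\in S_F^l[\tau]$. Both $u$ and $s'$ act injectively on power series. Hence $X$ is an essential extension of $S_F^l[\tau]$ over $A_F[\tau]$.

Central localization of a Noetherian ring preserves essential extensions. (If $z$ survives, a multiple of $z$ by a denominator, chosen with maximal annihilator, generates a submodule that embeds in the localization.) Thus, with $F'=F(\tau)$, the module $X\otimes_{F[\tau]}F'$ embeds in the injective hull $E$ of the $A_{F'}$-module $S_{F'}^l$. By Lemma \ref{base}, $E$ is $d$-small.

Identify $\mu$ with $\tau_0^{-1}$ and put $\cR'=\cR[\tau_0^{-1}]$. We claim that the surjection
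$$\cR'/\cR'(\mu-g')\longrightarrow\cR'\eta/\cR'\xi,\qquad a\mapsto a\eta,$$
is injective. Up to a power of $\mu$, each element of its domain is the class of some $a\in B_F[\tau_1,\dots,\tau_r]$. If $a\eta\in\cR'\xi$, then only finitely many powers of $\tau_0$ occur in $a\eta$. So for some $k_0$ the element $ag'^{k_0}$ kills all $g'^k\xi$, and is zero. Since $\mu^{k_0}a$ and $ag'^{k_0}$ have the same class, the claim follows. Localizing, we find that $B^c\otimes_{L(t)}F'$ is a subquotient of $E$.

Finally, the injective module $E$ is divisible by the regular elements of $A$, so $E\to Q\otimes_AE$ is surjective. Hence $Q\otimes_AE$ is $d$-small over $A_{F'}$. As $Q\otimes_A-$ is exact and $Q\otimes_AB^c=Q^c$, it has $Q^c\otimes_{L(t)}F'$ as a subquotient. Therefore $Q^c$ is $d$-small.
\end{proof}

\section{The quotient ring as a bimodule}

It remains to pass from $Q^c$ back to $A$-modules. Torsion refers to the regular elements of the prime ring $A$.

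\begin{lem}\label{unfaithful}
Let $Y\neq0$ be an $A$-bimodule that is torsion on the right and has no non-zero $d$-small left submodule. If $Y^c$ is $d$-small, then $yI=0$ for some $0\neq y\in Y$ and some ideal $I\neq0$.
\end{lem}
\begin{proof}
Among the non-zero finitely generated left submodules of $Y$ of least Krull dimension choose a critical one, $M$. It is uniform, and every non-zero homomorphism from a submodule of $M$ to $Y$ is injective. Taking limits over the non-zero submodules $M'\subseteq M$, put
$$\Delta=\varinjlim\Hom_A(M',M),\qquad\cH=\varinjlim\Hom_A(M',Y).$$
Then $\Delta$ is a division ring and $\cH$ is a vector space over it by composition. The right action of $A$ on $Y$ induces a $\Delta$-linear right action on $\cH$. If $f_0,\dots,f_k\colon M'\to Y$ are $\Delta$-independent, then the sum of their images is direct. Indeed, if $f_j(M')$ met $\bigoplus_{i<j}f_i(M')$ non-trivially, projecting onto the summands would express $f_j$ as a $\Delta$-combination of the earlier maps.

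Suppose that $f,fv_i,fv_i^2,\dots$ are $\Delta$-independent for some $f\colon M'\to Y$ and some $1\leq i\leq n$. Then the map $M'[t]\to Y$, $zt^k\mapsto f(z)v_i^k$, is injective. As $c$ specializes to $v_i$, Lemma \ref{spec} shows that $M'_L[t]\to Y_L$, $zt^k\mapsto f(z)c^k$, is injective too. So $M'_{L(t)}$ embeds in $Y^c$. Then $M'$ is $d$-small, a contradiction.

Thus $v_1,\dots,v_n$ act locally finitely on the $\Delta$-space $\cH$. Let $\iota\colon M\to Y$ be the inclusion. By \eqref{pbw}, the $\Delta$-span $\cH_0$ of $\iota A$ is finite dimensional. The members of a basis of $\cH_0$ are defined on finitely generated modules and $Y$ is right torsion, so one regular element kills them all. Hence the annihilator $I$ of the right module $\cH_0$ is a non-zero ideal. Right multiplication by any $a\in I$ vanishes on a non-zero submodule of $M$, and therefore on $M$.
\end{proof}

\begin{prop}\label{torsion}
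Suppose that $A$ is infinite dimensional and that $Q^c$ is $d$-small. If $d=0$ or $A$ is simple, then the left module $Q/A$ is $d$-small.
\end{prop}
\begin{proof}
We first find an ideal $J\neq0$ such that $J/I$ is finite dimensional for every ideal $0\neq I\subseteq J$. If $A$ is simple, take $J=A$. If $d=0$, the cyclic module $A^c\subseteq Q^c$ has finite length, and we choose $J\neq0$ with $J^c$ of least length. Then $(J/I)^c=0$, so for each $y\in J/I$ the elements $yc^k$ are linearly dependent over $L$. By Lemma \ref{spec} the $yv_i^k$ are linearly dependent over $\CC$ for each $i$. By \eqref{pbw} the finitely generated right module $J/I$ is finite dimensional.

Let $\Omega=Q/A$ and let $\Omega_0$ be its largest $d$-small left submodule. This is a sub-bimodule, and $\bar\Omega=\Omega/\Omega_0$ has no non-zero $d$-small left submodule. We claim that $\bar\Omega$ has no non-zero finite dimensional right submodule. For a finite dimensional right module $V$, taking $\Hom$ and $\Ext$ of right modules gives exact sequences of left modules
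$$0=\Hom(V,Q)\to\Hom(V,\Omega)\to\Ext^1(V,A),\qquad \Hom(V,\Omega)\to\Hom(V,\bar\Omega)\to\Ext^1(V,\Omega_0).$$
Here $\Hom(V,Q)=0$ because $V$ is unfaithful. So $\Hom(V,\Omega)$ is finite dimensional by Lemma \ref{chi}, while $\Ext^1(V,\Omega_0)$ is a subquotient of a finite power of $\Omega_0$. Hence $\Hom(V,\bar\Omega)$ is $d$-small. It embeds in a finite power of $\bar\Omega$, so it is zero, as claimed.

Now put $U=\{u\in\bar\Omega\mid uJ=0\}$ and $Y=\bar\Omega/U$. Right multiplication by generators of the right ideal $J$ embeds the left module $Y$ in a finite power of $\bar\Omega$. So $Y$ has no non-zero $d$-small left submodule. It is right torsion, and $Y^c$ is a factor of $Q^c$. If $Y\neq0$, Lemma \ref{unfaithful} gives $u\in\bar\Omega\setminus U$ and an ideal $I\neq0$ with $uIJ=0$. Then $uJ$ is a non-zero image of the finite dimensional right module $J/IJ$, contrary to the claim.

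Hence $\bar\Omega J=0$. Since $QJ=Q$, we conclude that $\bar\Omega=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem \ref{main}]
We may assume that $A$ is infinite dimensional. Then $A$ is prime and not Artinian, so its simple modules are torsion, and so are their essential extensions. A finitely generated torsion module has Krull dimension at most $\Kdim A-1$. This gives the known implication (c)$\Rightarrow$(a) and the upper bound in the last assertion. The implication (a)$\Rightarrow$(b) is trivial.

Let $d$ be the largest Krull dimension of a cyclic essential extension of $S$, so that the injective hull of $S$ is $d$-small. Suppose that $d=0$ or that $A$ is simple. By Propositions \ref{resolvent} and \ref{torsion}, the module $A/Ae\cong Ae^{-1}/A$ has Krull dimension at most $d$ for every regular $e\in A$. Every essential left ideal contains a regular element, so $\Kdim A\leq d+1$ by \cite[6.3.10]{MR}. This proves (b)$\Rightarrow$(c) and the last assertion.
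\end{proof}

\section{Algebras with enough Artin--Rees ideals}\label{secAR}

We now drop the assumption that $A$ is primitive. The first lemma rules out the behaviour seen in the example of Goodearl and Schofield \cite{GS}.

\begin{lem}\label{hom}
Suppose that all primitive factors of $A$ have Krull dimension at most one. If $Y$ is an $A$-bimodule, finitely generated on each side, and $S$ is a module of finite length, then the left module $\Hom_A(Y,S)$ is locally Artinian.
\end{lem}
\begin{proof}
We may assume that $S$ is simple and that $(\Ann S)Y=0$. The bimodule $Y$ has a finite series whose factors are torsionfree over prime factor rings on each side \cite[Chapter 8]{GW}. So we may assume that $Y$ is torsionfree over prime factors $R$ on the left and $R'$ on the right. If $\Hom_A(Y,S)\neq0$, then $R=A/\Ann S$. The case where $R$ is finite dimensional is clear. Otherwise $S$ is a torsion $R$-module, and $\GK S<\GK R=\GK R'$ by \cite[Chapter 5]{KL}.

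Let $N=R'f\cong R'/K$ be a non-zero cyclic submodule of $\Hom_A(Y,S)$. Write $Y=\sum_iAb_i$ as a finite sum and let $V\ni1$ be a finite dimensional generating space of $A$. There is $p$ with $b_jV^k\subseteq\sum_iV^{pk}b_i$ for all $j$ and $k$. Evaluating the elements of $V^kf$ at the $b_j$ gives $\GK N\leq\GK S$. Hence $N$ is a torsion $R'$-module, and it suffices to show that $R'$ is primitive.

For regular $e\in R'$ we have $Ye\cong Y$. So the left $R$-module $Y/Ye$ is torsion, and therefore of finite length. If $I\neq0$ is an ideal of $R'$, then $Y/YI$ is torsion on the left and finitely generated on the right, so it is unfaithful over $R$ and has no non-zero map to $S$. Thus all non-zero submodules of $N$ are faithful over $R'$.

As $K$ contains a regular element, we can choose a left ideal $K'\supsetneq K$ with $YK'$ minimal. Let $\mathfrak t\neq0$ be the trace ideal of the torsionfree right $R'$-module $Y$. If $K\subsetneq K''\subseteq K'$, then $YK''=YK'$, and so $\mathfrak tK'=\mathfrak tK''\subseteq K''$. Hence the non-zero module $\mathfrak t(K'/K)$ is simple. It is faithful, so $R'$ is primitive.
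\end{proof}

Musson calls a Noetherian ring \emph{$(\diamond)$ extremal} if it fails $(\diamond)$ while all its proper factors satisfy it. He asks whether such an algebra of finite Gelfand--Kirillov dimension is prime \cite[\S5(d)]{Mu2}.

\begin{prop}\label{extremal}
A $(\diamond)$ extremal filtered semi-commutative algebra is prime.
\end{prop}
\begin{proof}
Suppose that $IJ=0$ for non-zero ideals $I,J$ of such an algebra $A$. Then all primitive factors are proper, so they have Krull dimension at most one by Theorem \ref{main}. Let $X$ be a finitely generated essential extension of a simple module. The submodules $JX$ and $\Ann_X(J)$ are modules over proper factors of $A$, hence Artinian. The module $X/\Ann_X(J)$ embeds in $\Hom_A(J,JX)$ and is Artinian by Lemma \ref{hom}. So $A$ satisfies $(\diamond)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Property $(\diamond)$ passes to factor rings, so the first assertion follows from Theorem \ref{main}. For the converse we use the Artin--Rees property as in \cite[\S2]{HL}. If $A$ fails $(\diamond)$, it has a $(\diamond)$ extremal factor $A/P$. The ideal $P$ is prime by Proposition \ref{extremal}, and it is not primitive by Theorem \ref{main}. Let $X$ be a finitely generated non-Artinian essential extension of a simple $A/P$-module $S$. By (AR), some non-zero Artin--Rees ideal $I$ of $A/P$ kills $S$, and then $I^kX=0$ for some $k$. As $I^k\neq0$, this contradicts extremality.
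\end{proof}

\section{Examples}

Let $X$ be a smooth irreducible affine complex variety of dimension $n\geq1$. The \textbf{ring of differential operators} $\cD(X)$ is simple, has Krull dimension $n$, and admits a finite dimensional filtration with commutative affine associated graded ring \cite[Chapter 15]{MR}. Hence every simple $\cD(X)$-module has a cyclic essential extension of Krull dimension $n-1$. In particular $\cD(X)$ satisfies $(\diamond)$ exactly when $X$ is a curve.

The \textbf{rational Cherednik algebra} $H_{1,c}(W,\mathfrak h)$ is prime, and its polynomial representation is faithful and of finite length \cite{EG,GGOR}. So it is primitive. It is free over $\CC[\mathfrak h]$, so its Krull dimension is at least $\dim\mathfrak h$. By Lemma \ref{refilter} and Theorem \ref{main} it fails $(\diamond)$ for every parameter $c$ when $\dim\mathfrak h\geq2$.

Let $T$ be a \textbf{quantum torus} of rank $n$. Let $Z\subseteq\ZZ^n$ be the group of exponents of central monomials, and let $\rho$ be the largest rank of a subgroup whose monomials commute. The ideals of $T$ are centrally generated, so (AR) holds. Choose a subgroup $C$ with $C\cap Z=0$ and $C+Z$ of finite index. Each primitive factor of $T$ is a crossed product of the subtorus belonging to $C$ by a finite group. By Brookes' theorem \cite[Theorem A]{Br}, the Krull dimension of a quantum torus is the largest rank of a subgroup whose monomials commute. For $C$ this number is $\rho-\operatorname{rank}Z$. Hence
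$$T\text{ satisfies }(\diamond)\quad\Longleftrightarrow\quad\rho\leq\operatorname{rank}Z+1 .$$
This is a multiplicative counterpart of the index condition of \cite{HL}.

Let $\delta$ be a $\CC$-derivation of a commutative affine algebra $R$, and let $A$ be the \textbf{Ore extension} $R[\theta;\delta]$. Giving $\theta$ a large degree shows that $A$ is filtered semi-commutative. We use the description of its prime and primitive factors in \cite[\S\S1--3]{SV}. If $P\subsetneq P'$ are primes and $A/P$ is not commutative, then $P\cap R\subsetneq P'\cap R$. The ideal $(P'\cap R)A$ has the Artin--Rees property, because its Rees ring is an Ore extension of a commutative Noetherian ring. So (AR) holds. The non-commutative primitive factors are the rings $(R/(\mathfrak m:\delta))[\theta;\delta]$, where $\mathfrak m$ is a maximal ideal that is not $\delta$-stable and $(\mathfrak m:\delta)$ is the largest $\delta$-ideal in $\mathfrak m$. Such a factor has Krull dimension one exactly when $R/(\mathfrak m:\delta)$ is $\delta$-simple of dimension one. Therefore $A$ satisfies $(\diamond)$ if and only if $R/(\mathfrak m:\delta)$ is $\delta$-simple of dimension at most one for every maximal ideal $\mathfrak m$. This extends the classifications for $R=\CC[x]$ in \cite{CHL} and $R=\CC[x,y]$ in \cite{SV} to all affine $R$.

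Finally, $(\diamond)$ does not pass to \textbf{polynomial rings} over arbitrary Noetherian rings. The principal ideal domain $R=\CC(x)[\partial;d/dx]$ has Krull dimension one and so satisfies $(\diamond)$. Consider the $R[t]$-modules
$$X=R[t]/R[t](t-x)\partial\ \supseteq\ S=R[t]\partial/R[t](t-x)\partial .$$
We have $S\cong R$, with $t$ acting as right multiplication by $x$. A non-zero submodule of $S$ is a left ideal closed under taking commutators with $x$, so it contains a unit. Thus $S$ is simple, and every non-zero $p\in\CC[t]$ acts bijectively on it. The non-zero submodules of $X/S\cong\CC(x)[t]$ are the non-zero ideals stable under $d/dx$, that is, the $p\,\CC(x)[t]$ with $0\neq p\in\CC[t]$. In particular $X$ is not Artinian.

If $Y\neq0$ were a submodule with $Y\cap S=0$, then $pX\subseteq Y\oplus S$ for some such $p$. Multiplying by $p$, projecting to $S$ and applying $p^{-1}$ would give a retraction $X\to S$. The image $r\in R$ of $1$ would satisfy $\partial r=1$, which is impossible. So $S$ is essential in $X$, and $R[t]$ fails $(\diamond)$.

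\end{document}
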